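\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\F{\mathbb F}

\begin{document}
\title{The periodic tiling property beyond cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite abelian group has the periodic tiling (PT) property if each of its non-periodic tiles has a periodic tiling complement. Fan and Zhang determined the cyclic groups with this property. We extend their classification to all groups $\Z_N\times\Z_{p^a}\times\Z_{q^b}$, where the primes $p,q$ may coincide and may divide $N$. Apart from four explicit types, such a group has the PT property exactly when it has no subgroup $\Z_{r^2}\times\Z_{s^2}$ with $r,s$ prime. The range is optimal, since this criterion fails once a third prime-power factor is allowed. We also settle the five sporadic cases left open by Fan and Zhang, and show for odd $p$ that $\Z_p^n$ lacks the PT property as soon as $n\ge C\log p$.
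\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a non-trivial finite abelian group. Two subsets $\Omega,T$ form a {\bf tiling pair} if every element of $G$ is a sum $\omega+t$ with $\omega\in\Omega$, $t\in T$ in exactly one way. Then $\Omega$ is a {\bf tile} and $T$ is a {\bf tiling complement} of $\Omega$. A set $A$ is {\bf periodic} if $A+g=A$ for some $g\ne0$, called a period of $A$.

The groups in which every tiling pair has a periodic member are said to have the {\bf Haj\'os property}. They were listed by Sands \cite{Sands}. Fan and Zhang \cite{FZ} introduced two related notions. Call $\Omega'$ a {\bf substitute} for $\Omega$ if every complement of $\Omega$ is also a complement of $\Omega'$.
\begin{itemize}
\item $G$ has the {\bf PT property} if every non-periodic tile has a periodic complement.
\item $G$ has the {\bf UPT property} if, for every tile $\Omega$, either $\Omega$ has a periodic substitute or all complements of $\Omega$ have a common period.
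\end{itemize}
The second property implies the first. The main theorem of \cite{FZ} says that the cyclic groups with the PT property are the subgroups of $\Z_{p_1^np_2\cdots p_k}$ and of $\Z_{p_1^2p_2^2}$. That paper also treats several non-cyclic families and asks for a full classification.

We measure the distance of $G$ from a cyclic group by
\[\delta(G)=\sum_{p\mid |G|}(\operatorname{rank}G_p-1),\]
where $G_p$ is the Sylow $p$-subgroup. Thus $\delta(G)=0$ means that $G$ is cyclic, and $\delta(G)\le2$ means that $G\cong\Z_N\times\Z_{p^a}\times\Z_{q^b}$, with no coprimality assumed. We call a group {\bf critical} if it is isomorphic to $\Z_{p^2}\times\Z_{q^2}$ for primes $p,q$, equal or not. Our main result is the following classification.

\begin{theorem}\label{main}
Let $\delta(G)\le2$.
\begin{enumerate}[{\rm(1)}]
\item $G$ has the UPT property if and only if it has no critical subgroup.
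\item $G$ has the PT property if and only if it has no critical subgroup or is one of
\begin{equation}\label{exc}
\Z_{p^2}^2,\qquad\Z_{p^2q^2}\ (p\ne q),\qquad\Z_8\times\Z_4,\qquad\Z_4^2\times\Z_2.
\end{equation}
\end{enumerate}
\end{theorem}

Explicitly, the groups in (1) are the subgroups of $G_0\times\Z_m$, where $m$ is square-free and prime to $|G_0|$, and $G_0$ is one of
\[\Z_{p^n}\times\Z_p^2,\qquad\Z_{p^n}\times\Z_p\times\Z_q^2,\qquad\Z_{r^n}\times\Z_p^3,\qquad\Z_{r^n}\times\Z_p^2\times\Z_q^2,\]
with $p,q,r$ distinct primes. None of these four families is covered by \cite{FZ}. One half of the classification needs no hypothesis on $\delta(G)$.

\begin{theorem}\label{critical}
A finite abelian group with a critical subgroup has the PT property if and only if it appears in \eqref{exc}.
\end{theorem}

This completes \cite[Theorem 1.4]{FZ} and decides the cases (3)--(7) in the list of open cases in \cite[Section 10]{FZ}. For odd $q$, the group $\Z_{q^2}^2$ has the PT property, while $\Z_4\times\Z_2\times\Z_{q^2}$, $\Z_{2q^2}\times\Z_{q^2}$, $\Z_9^2\times\Z_3$ and $\Z_4^2\times\Z_2^2$ do not. For $\Z_{p^2}^2$, Zhou \cite[Corollary 1]{Zhou} proved that some member of each tiling pair can be replaced by a periodic set. The PT property prescribes which member.

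One might hope that the criterion of Theorem \ref{main} holds for every group. It fails already for $\delta(G)=3$.

\begin{theorem}\label{sharp}
Let $p\ne q$ be primes and let $N=px+qy$ be prime to $pq$, with integers $x,y\ge1$. If $s>1$ is prime to $pqN$, then $\Z_{pqN}^2\times\Z_s$ does not have the PT property. In particular, $\Z_{210}\times\Z_{30}$ does not, and a group with the PT property has at most four non-cyclic Sylow subgroups.
\end{theorem}

The criterion also fails for elementary $p$-groups, which answers \cite[Question 10.1]{FZ} in the negative.

\begin{theorem}\label{elem}
Let $p$ be an odd prime and let $k$ be the least prime not dividing $p-1$. If $n\ge(3k+17)/2$, then $\Z_p^n$ does not have the PT property.
\end{theorem}

Chebyshev's estimate gives $k=O(\log p)$, and the condition is $n\ge13$ when $p\not\equiv1\pmod3$. We recall an announcement by Fan and Zhang of non-spectral tiles in $\Z_2^{13}$ and $\Z_3^9$, for which we cannot supply a reference. It would give a negative answer for those two primes.

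We next turn to Fuglede's conjecture. By \cite[Theorem 1.10]{FZ}, if all subgroups of $G$ have the PT property, then every tile of $G$ is spectral, that is, it carries an orthogonal basis of characters. The class in Theorem \ref{main}(2) is closed under taking subgroups, so we obtain the following.

\begin{corollary}
If $\delta(G)\le2$ and $G$ has no critical subgroup, then every tile of $G$ is spectral.
\end{corollary}

Earlier special cases include $\Z_p\times\Z_{p^n}$ \cite{Zhang} and $\Z_p^2\times\Z_q^2$ \cite{FKS}.

Several ideas below come from earlier work. The row and column alternative in Lemma \ref{stripe} is the splitting of {\L}aba and Londner \cite{LL}. To our understanding, its uniformity in cyclic groups is the ``stripe collapse'' behind Prajapati's preprint \cite{Pra} on the Coven--Meyerowitz conjecture, and we claim no credit for that idea. We give a full proof because we need a non-cyclic cofactor. Lemma \ref{colour} recasts divisibility arguments from \cite{Zhang,FZ}. Placing different complements in different cosets is a device used in \cite{KM,FZ}.

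Section \ref{s2} fixes notation. Section \ref{s3} deals with cyclic Sylow subgroups, and Section \ref{s4} establishes the UPT property for the basic non-cyclic groups. Theorems \ref{main} and \ref{critical} are proved in Section \ref{s5}, and Theorems \ref{sharp} and \ref{elem} in Section \ref{s6}. Section \ref{s7} describes what remains open.

\section{Preliminaries}\label{s2}

\subsection{Fourier transform}
Sums, unions $\sqcup$ and images of multisets are taken with multiplicity. A multiset $A$ {\bf vanishes} at a character $\chi$ if $\chi(A):=\sum_{a\in A}\chi(a)=0$. Two characters are {\bf conjugate} if they generate the same subgroup, and vanishing depends only on the conjugacy class. Put $\zeta_m=e^{2\pi i/m}$. We use the following standard facts.
\begin{enumerate}[(F1)]
\item $A+B$ has constant multiplicity on $G$ if and only if, at each non-trivial character, $A$ or $B$ vanishes.
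\item $A+d=A$ if and only if $A$ vanishes at every $\chi$ with $\chi(d)\ne1$.
\item Let $p\neq q$ be primes, $i\ge1$ and $c_x\in\Q(\zeta_q)$. Then $\sum_{x\in\Z_{p^i}}c_x\zeta_{p^i}^x=0$ if and only if $c_x$ depends only on $x$ modulo $p^{i-1}$.
\end{enumerate}
When a prime $p$ is fixed, write $[g]=\{0,g,\dots,(p-1)g\}$. This multiset vanishes at $\chi$ exactly when $\chi(g)$ has order $p$.

\subsection{Tiling pairs and substitutes}
A pair $(A,B)$ is a tiling pair if and only if $|A||B|=|G|$ and $(A-A)\cap(B-B)=\{0\}$. By the dilation theorem \cite[Theorem 3.17]{SS}, $kA$ is a substitute for the tile $A$ whenever $\gcd(k,|A|)=1$. Suitable choices of $k$ give (S1) and (S2) below, and (S3) is immediate.
\begin{enumerate}[(S1)]
\item For a tiling pair $(A,B)$, an element of $A-A$ and an element of $B-B$ never generate the same non-trivial subgroup.
\item If $G=G_1\times G_2$ and $|G_2|$ is prime to $|G_1|$ and to $|A|$, then the projection of the tile $A$ to $G_1$ is a substitute for $A$.
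\item If $A$ lies in a subgroup $K$, then $B$ is a complement of $A$ in $G$ if and only if every $(B-x)\cap K$ is a complement of $A$ in $K$. So substitutes for $A$, and common periods of its complements, pass from $K$ to $G$.
\end{enumerate}
We also quote the following results.

\begin{theorem}\label{quoted}
\begin{enumerate}[{\rm(1)}]
\item The groups $\Z_{p^2q^2}$ \cite{Sands}, $\Z_8\times\Z_4$ and $\Z_4^2\times\Z_2$ \cite[Theorem 1.6]{FZ} have the PT property.
\item If $G$ has the PT property and is not a $2$-group, then its subgroups have the PT property \cite[Theorem 3.2]{FZ}.
\item If $p$ is odd and $\Z_p^n$ has the PT property, then each of its tiles has a complement that is a subgroup \cite[Theorem 1.8]{FZ}.
\end{enumerate}
\end{theorem}

\section{Extensions by cyclic Sylow subgroups}\label{s3}

Let $G=\Z_{p^n}\times G'$ with $n\ge1$ and $p\nmid|G'|$. Put $g=(1,0)$ and $K=\langle pg\rangle\times G'$. For $A\subset G$, write $A=\bigsqcup_{i=0}^{p-1}(ig+A_i)$ with $A_i\subset K$, and put $A^\flat=\bigsqcup_iA_i$.

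\begin{lemma}\label{stripe}
Let $(A,B)$ be a tiling pair of $G$. Every $A_i+B_j$ is invariant under $pg$. If the $|A_i|$ are all equal, then $A_i+B^\flat=K$ for all $i$. Otherwise $A^\flat+B_j=K$ for all $j$.
\end{lemma}

\begin{proof}
Label $z\in G$ by $(i,j)$ if $z=a+b$ with $a\in ig+A_i$ and $b\in jg+B_j$. Let $z=a+b$ and $z'=a'+b'$ be distinct points in one coset of $\langle g\rangle$. The $G'$-components of $a-a'$ and $b-b'$ are opposite, so by (S1) their $\Z_{p^n}$-components have different orders. Hence the two labels agree if $z-z'\in\langle pg\rangle$, and differ in exactly one coordinate otherwise.

It follows that the labels on $\Z_{p^n}\times\{y\}$ fill a row $\{i\}\times\Z_p$ or a column $\Z_p\times\{j\}$. Let $R_i$ and $C_j$ be the corresponding sets of points $y\in G'$. They partition $G'$, and
\begin{equation}\label{rc}
A_i+B_j=\langle pg\rangle\times(R_i\sqcup C_j).
\end{equation}
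This proves the first assertion.

Put $R=\bigsqcup_iR_i$, and let $\psi$ be a non-trivial character of $G'$. If $\psi(A)=0$, summing \eqref{rc} over $i$ gives $\psi(R)=-p\psi(C_j)$. Otherwise $\psi(B)=0$, and summing over $j$ gives $p\psi(R_i)=-\psi(G'\setminus R)=\psi(R)$. In both cases $\psi(R)/p$ is an algebraic integer. By Fourier inversion, $p$ divides $|G'|(1_R(y)-1_R(y'))$ for all $y,y'$. So $R=\emptyset$ or $R=G'$.

If $R=\emptyset$, then $A_i+B^\flat=K$ for all $i$, and the $|A_i|$ are equal. If $R=G'$, then $A^\flat+B_j=K$ for all $j$. In this case the $|A_i|$ are not all equal, since otherwise the $R_i$ would divide $G'$ into $p$ equal parts.
\end{proof}

\begin{proposition}\label{sep}
Every tile $\Omega$ of $G$ has a substitute $D\times\Omega'$, where $D$ is a tile of $\Z_{p^n}$ and $\Omega'$ is a tile of $G'$.
\end{proposition}

\begin{proof}
We use induction on $n$, the statement being trivial for $n=0$. Let $T$ be any complement of $\Omega$. If the $|\Omega_i|$ are not all equal, then every $T_j$ is a complement of $\Omega^\flat$ in $K$. So a substitute for $\Omega^\flat$ in $K$ is a substitute for $\Omega$.

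Otherwise $\Omega_0+T^\flat=K$. Let $E$ be a substitute for $\Omega_0$ in $K$ of the required form. Replacing one $T_j$ by $T_j+pg$ in $T^\flat$ gives another complement of $\Omega_0$, and hence of $E$. Comparing the two tilings, we see that $E+T_j$ is invariant under $pg$. Therefore
\[[g]+E+T=\bigsqcup_j\big(jg+[g]+E+T_j\big)=[g]+E+T^\flat=G.\]
Thus $[g]+E$ is a substitute for $\Omega$.
\end{proof}

\section{Groups with the uniformly periodic tiling property}\label{s4}

\subsection{$p$-groups of rank at most three}\label{s41}
Let $H=\Z_{p^n}\times\Z_p$ with $n\ge1$. Every character of $H$ is conjugate to one of
\[\chi_{i,c}(x,e)=\zeta_{p^i}^x\zeta_p^{ce}\qquad(0\le i\le n,\ 0\le c<p).\]
We call $i$ the {\bf level} of $\chi_{i,c}$. For $0\le J\le n$ and $I\subset\{1,\dots,n\}\setminus\{J\}$, put $D_I=\sum_{i\in I}[(p^{i-1},0)]$ and
\[X(I,J,c)=\begin{cases}D_I+[(-cp^{J-1},1)],&J\ge1,\\ D_I+[(0,1)],&J=0,\ c=0,\\ D_I,&J=0,\ c\ne0.\end{cases}\]
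Evaluating characters on the summands shows that $X(I,J,c)$ vanishes at every non-trivial character except possibly the conjugates of
\begin{equation}\label{supp}
\chi_{J,c},\qquad\chi_{i,0}\ \ (i<J,\ i\notin I),\qquad\chi_{i,c'}\ \ (i>J,\ i\notin I,\ 0\le c'<p).
\end{equation}

\begin{lemma}\label{colour}
Let $H$ be $\Z_{p^n}\times\Z_p$ or a cyclic $p$-group. Let $Z$ be a set of non-trivial characters that is closed under conjugation. There are multisets $X,Y$ with $|X||Y|=|H|$ such that $X$ vanishes on $Z$, and $Y$ vanishes at all non-trivial characters outside $Z$.
\end{lemma}

\begin{proof}
Let $H=\Z_{p^n}\times\Z_p$. Call a level {\bf mixed} if it contains characters both in $Z$ and outside $Z$. If there is a mixed level, let $j$ be the highest one, and choose $\chi_{j,c}\notin Z$ and $\chi_{j,c'}\in Z$. If there is none, put $j=0$, $c=1$, $c'=0$. Split $\{1,\dots,n\}\setminus\{j\}$ into the set $I$ of those $i$ with $\chi_{i,0}\in Z$ and its complement $I'$. By \eqref{supp}, we may take $X=X(I,j,c)$ and $Y=X(I',j,c')$.

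For $H=\Z_{p^n}$, let $X$ be the sum of those $[p^{i-1}]$ for which the characters of order $p^i$ lie in $Z$, and let $Y$ be the sum of the others.
\end{proof}

\begin{lemma}\label{diff}
Let $\Omega$ be a tile of $G$, and let $d\in\Omega-\Omega$ have order $p$. If $H=G/\langle d\rangle$ is as in Lemma \ref{colour}, then $\Omega$ has a substitute with period $d$.
\end{lemma}

\begin{proof}
Denote images in $H$ by bars, and apply Lemma \ref{colour} to the zero set of $\overline\Omega$. Let $T$ be any complement of $\Omega$. By (F1), $\overline\Omega+Y$ and $\overline T+X$ have constant multiplicities $\lambda$ and $\mu$, and counting gives $\lambda\mu=p$. As $\overline\Omega$ has a repeated point, $\lambda>1$, so $\mu=1$. Hence the preimage of $X$ in $G$ is a complement of $T$. It does not depend on $T$.
\end{proof}

\begin{proposition}\label{rank3}
For $0\le k\le2$, the group $\Z_{p^n}\times\Z_p^k$ has the UPT property. In $\Z_p^2$ and $\Z_p^3$, every tile with more than one element has a periodic substitute.
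\end{proposition}

\begin{proof}
The second assertion follows at once from Lemma \ref{diff}. For the first, let $L=\langle(p^{n-1},0)\rangle$ and $S=L\times\Z_p^k$, and let $\Omega$ be a non-periodic tile. If $\Omega-\Omega$ contains some $d\in S\setminus L$, then the quotient by $\langle d\rangle$ is $\Z_{p^n}\times\Z_p^{k-1}$, and Lemma \ref{diff} applies.

Otherwise the intersection of $\Omega$ with each coset of $S$ lies in a single coset of $L$. Let $\chi$ be non-trivial on $L$. If $\chi(\Omega)=0$, then by (F3) each of these intersections vanishes at $\chi$, so it is empty or a full coset of $L$. This is impossible because $\Omega$ is not periodic. Hence every complement of $\Omega$ vanishes at all such $\chi$, and is $L$-invariant by (F2).
\end{proof}

\subsection{The groups $\Z_{p^n}\times\Z_p\times\Z_q^2$}
In this subsection $G=H\times Q$, where $H=\Z_{p^n}\times\Z_p$, $Q=\Z_q^2$ and $q\ne p$. The letter $\psi$ denotes a non-trivial character of $Q$.

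Put $K_i=\{(x,e,y)\in G:p^i\mid x\}$ for $0\le i\le n$, and $K_{-1}=G$. An {\bf $i$-part} of a set is its intersection with a coset of $K_i$. An {\bf $i$-cell} consists of the points of an $i$-part with a given value of $e$.

A non-trivial character $\chi=\chi_{i,c}$ divides each $(i-1)$-part into $p$ {\bf classes} according to its value. The classes are unions of $i$-cells, and for $c=0$ they are the $i$-parts. By (F3), a set vanishes at $\chi$, or at $\chi\psi$, if and only if each of its $(i-1)$-parts does. A part vanishes at $\chi$ if and only if its classes have equal sizes. It vanishes at $\chi\psi$ if and only if $\psi$ has the same sum on each of its classes.

\begin{lemma}\label{mass}
Let $\chi=\chi_{i,c}\ne1$, and let $W\subset G$ have size $p^sq$ or $p^{s+1}q$. Suppose that all classes of $W$ have sizes divisible by $p^s$. If $\chi(W)\ne0$ and $\chi\psi(W)=0$, then every class vanishes at $\psi$.
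\end{lemma}

\begin{proof}
In a fixed $(i-1)$-part, let $n_{kl}$ count the points of the $k$th class at which $\psi=\zeta_q^l$. Since the part vanishes at $\chi\psi$, we have $n_{kl}=\alpha_k+\beta_l$ with non-negative integers $\alpha_k,\beta_l$ and $\min\alpha_k=0$. The class sizes are $q\alpha_k+\sum_l\beta_l$, so $p^s$ divides $\sum_l\beta_l$ and every $\alpha_k$. The part has size $q\sum_k\alpha_k+p\sum_l\beta_l$.

Summing over the parts gives $|W|/p^s=q\alpha+p\beta$ with integers $\alpha,\beta\ge0$. Here $\alpha>0$, because $\chi(W)\ne0$. The left side is $q$ or $pq$, which forces $\beta=0$. So all the $\beta_l$ are zero.
\end{proof}

\begin{proposition}\label{two}
If $\Omega$ is a tile of $G$ and $q$ divides $|\Omega|$, then $\Omega$ has a periodic substitute.
\end{proposition}

\begin{proof}
Suppose first that $q^2\mid|\Omega|$. By (S2), the projection to $H$ of any complement tiles $H$ with $\Omega\cap H$. Hence $(\Omega\cap H)+Q$ is a substitute.

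Now let $|\Omega|=p^aq$, so that the complements have size $p^bq$ with $a+b=n+1$. We use induction on $n$. Apply Lemma \ref{colour} to $Z=\{\chi\in\widehat H:\chi(\Omega)=0\}$, and keep the notation $j,c,c',I,I'$ of its proof. By (F1), $|X|$ divides $|\Omega|$ and $|Y|$ divides the size of a complement. So $|X|=p^a$. Thus $a=|I|+1$ if there is a mixed level, and $a=|I|$ otherwise.

As $q^2\nmid|\Omega|$, we can fix $\psi$ with $\psi(\Omega)\ne0$. Call $\chi\in\widehat H$ {\bf good} if $\chi(\Omega)\ne0$ and $\chi\psi(\Omega)\ne0$. The trivial character is good. It suffices to find a multiset $X'$ in $H$ of size $p^a$ that vanishes at all characters that are not good. Then $X'\times\ker\psi$ is a periodic substitute by (F1).

\medskip\noindent{\bf Step 1: blocks.}
Put $s_i=|\{k\in I:k>i\}|$. The zeros of $\Omega$ have the following consequences.
\begin{itemize}
\item If $k\in I$ and $k>j$, then $\Omega$ vanishes at every character of level $k$. So each $(k-1)$-cell splits into $p$ equal $k$-cells.
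\item If $j$ is mixed, each $(j-1)$-part splits into $p$ equal classes for $\chi_{j,c'}$.
\item For every $k\in I$, each $(k-1)$-part splits into $p$ equal $k$-parts.
\end{itemize}
Here ``equal'' refers to size. Downward induction on $i$ gives
\begin{equation}\label{div}
p^{s_i}\text{ divides the size of each $i$-cell }(i\ge j),\qquad p^{s_i+1}\text{ that of each $i$-part }(i<j).
\end{equation}

A {\bf block of level $i$} is obtained from $\Omega$ as follows. For each $k\in I$ with $k<i$, in increasing order, keep just one $k$-part of every remaining $(k-1)$-part. A block of level $i$ is a union of $(i-1)$-parts of $\Omega$, and every such part lies in a block. If $i\notin I$, the block has size $p^{s_i+1}q$, or $p^{s_i}q$ when there is no mixed level. Call the block {\bf active} if one of its $(i-1)$-parts does not vanish at $\psi$. Lemma \ref{mass} and \eqref{div} yield:
\begin{itemize}
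\item[$(*)$] Let $i\notin I$ and $\chi=\chi_{i,t}$, where $t=0$ or $i\ge j$. If some active block of level $i$ does not vanish at $\chi$, then $\chi$ is good.
\end{itemize}
When $j$ is mixed, all of this applies equally to a complement $T$, with $I'$ in place of $I$ and with $c,c'$ interchanged.

\medskip\noindent{\bf Step 2: we may assume that all blocks of level at most $j$ are active.}
The only block of level $0$ or $1$ is $\Omega$, which is active. So let $j\ge2$. Note that $K_1\cong\Z_{p^{n-1}}\times\Z_p\times Q$.

Suppose that $1\notin I$. By \eqref{div}, the $1$-parts of $\Omega$ have sizes $p^am_k$ with $\sum m_k=q$. If only one of them is non-empty, the proposition follows from (S3) and induction. Otherwise $0<m_k<q$ for some $k$. A block of level $i\ge2$ meets this $1$-part in a set whose size is $m_k$ times a power of $p$. So the block has an $(i-1)$-part of size prime to $q$, and it is active.

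Suppose that $1\in I$. If every complement of $\Omega$ lies in a coset of $K_1$, take by induction a periodic substitute $E$ for $\Omega\cap K_1$ in $K_1$. Then $[(1,0,0)]+E$ is a periodic substitute for $\Omega$.

Otherwise some complement $T$ has $1$-parts of sizes $p^bm_k$ with all $m_k<q$. Let $i\in I$ with $i<j$. We have $\chi_{i,0}(T)\ne0$, since otherwise the argument for \eqref{div} would give $p^{b+1}\mid|T|$. We claim that also $\chi_{i,0}\psi(T)\ne0$. For $i=1$ this follows from Lemma \ref{mass}, as a non-empty $1$-part of $T$ has size prime to $q$. For $i\ge2$, the argument used above for $1\notin I$ shows that all blocks of $T$ of level $i$ are active, and we apply $(*)$ to $T$.

Consequently $\chi_{i,0}\psi(\Omega)=0$ for all $i\in I$ with $i<j$. So each operation used in forming a block of level at most $j$ divides the sum of $\psi$ by $p$. Since $\psi(\Omega)\ne0$, all these blocks are active.

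\medskip\noindent{\bf Step 3: construction of $X'$.}
By Step 2 and $(*)$, the character $\chi_{i,0}$ is good whenever $i<j$ and $i\notin I$.

Choose a block $W_j$ of level $j$ with $\chi_{j,c}(W_j)\ne0$. It is active, and a part that does not vanish at $\psi$ contains a part of the next level with the same property. Hence we can choose active blocks $W_j\supset W_{j+1}\supset\dots\supset W_{n+1}=:W$, where $W_i$ has level $i$. Let $i\ge j$ and $i\notin I$. In passing from $W_i$ to $W$, the size of every $i$-cell is divided by $p^{s_i}$. So $\chi(W_i)=p^{s_i}\chi(W)$ for each $\chi$ of level $i$, and $(*)$ gives:
\begin{itemize}
\item[$(**)$] If $\chi$ has level $i\ge j$ with $i\notin I$, and $\chi(W)\ne0$, then $\chi$ is good.
\end{itemize}
If there is no mixed level, then $|W|=q$. Thus $W$ vanishes at no character of $H$, and $X'=X$ works.

Otherwise $|W|=pq$, and $W$ vanishes at $\chi_{j,c'}$ but not at $\chi_{j,c}$. Let $J\ge j$ be the highest level outside $I$ containing a zero of $W$. The $(J-1)$-parts of $W$ have sizes divisible by $p$. As $p^2\nmid|W|$, it follows that $\chi_{i,0}(W)\ne0$ for all $i<J$.

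Moreover, $\chi_{J,t}(W)\ne0$ for some $t$. This is clear if $J=j$. If it failed with $J>j$, all $(J-1)$-cells of $W$ would have sizes divisible by $p$, and $\chi_{j,c'}(W)=0$ would give $p^2\mid|W|$.

Now $X'=X(I,J,t)$ has size $p^{|I|+1}=p^a$. By $(**)$ and the first sentence of this step, all the characters listed for it in \eqref{supp} are good.
\end{proof}

\subsection{Groups without a critical subgroup}

\begin{proposition}\label{positive}
\begin{enumerate}[{\rm(1)}]
\item If $G$ has the UPT property and $r\nmid|G|$ is prime, then $\Z_r\times G$ has the UPT property.
\item If $\delta(G)\le2$ and $G$ has no critical subgroup, then $G$ has the UPT property.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) is \cite[Theorem 1.2]{FZ}. It also follows from Proposition \ref{sep}: a tile has a substitute $\Z_r\times\Omega'$, which is periodic, or a substitute contained in $G$, to which (S3) applies.

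For (2), note that at most one Sylow subgroup is not elementary, and that it has the form $\Z_{p^n}\times\Z_p^k$. By (1) it suffices to treat
\[\Z_{p^n}\times\Z_p^k\ \ (k\le2),\qquad\Z_{p^n}\times\Z_p\times\Z_q^2,\qquad\Z_{r^n}\times G',\]
where $G'$ is $\Z_p^2$, $\Z_p^3$ or $\Z_p^2\times\Z_q^2$. The first family is covered by Proposition \ref{rank3}. In the second, Proposition \ref{two} handles the tiles of size divisible by $q$. The other tiles reduce to $\Z_{p^n}\times\Z_p$ by (S2) and (S3).

In the third family, every tile of $G'$ with more than one element has a periodic substitute. This follows from Proposition \ref{rank3}, or from Proposition \ref{two} with $n=1$ and the symmetry between $p$ and $q$. Given a tile of $\Z_{r^n}\times G'$, take a substitute $D\times\Omega'$ from Proposition \ref{sep}. If $|\Omega'|=1$, apply (S3) to $\Z_{r^n}$, which has the UPT property. Otherwise let $\Omega''$ be a periodic substitute for $\Omega'$. For each complement $T$ of $D\times\Omega'$, the set $D+T$ is a complement of $\Omega'$, and hence of $\Omega''$. So $D\times\Omega''$ is a periodic substitute.
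\end{proof}

\section{Proof of Theorems \ref{main} and \ref{critical}}\label{s5}

\subsection{Groups properly containing a critical group}
Write $K[\ell]=\{h\in K:\ell h=0\}$.

\begin{lemma}\label{stack}
Let $\Omega$ be a tile of a subgroup $K$ of $G$. Let $T_1,\dots,T_k$ be complements of $\Omega$ in $K$ that contain $0$, where $2\le k\le[G:K]$. Assume that they have no common period, and that $T_1$ is not a translate of any of the others. Assume also that, for each prime $\ell$ dividing $|\Omega|$, one of the following holds:
\begin{enumerate}[{\rm(i)}]
\item some $T_t$ contains $K[\ell]$;
\item $\ell\nmid[G:K]$, and some $T_t-T_t$ contains $K[\ell]$.
\end{enumerate}
Then $G$ does not have the PT property.
\end{lemma}

\begin{proof}
The subgroup generated by the elements of prime order in $G$ is the direct sum of its intersection with $K$ and some subgroup $C$. Choose a set $R$ of coset representatives for $K$ with $R+C=R$. Choose a surjection $t:R\to\{1,\dots,k\}$ taking the value $1$ only once. Then $T=\bigsqcup_{x\in R}(x+T_{t(x)})$ is a complement of $\Omega$ in $G$.

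Every element of prime order $\ell$ has the form $c+h$ with $c\in C[\ell]$ and $h\in K[\ell]$. If it is a period of $T$, then $T_{t(x+c)}=T_{t(x)}+h$ for all $x$. Taking $t(x)=1$ gives $c=0$, so $h$ is a common period of the $T_t$. Hence $T$ is not periodic.

A periodic complement of $T$ would have a period $c+h$ of prime order $\ell$ dividing $|\Omega|$. In case (i), $T$ contains both $x-h$ and $x+c$ for a suitable $x\in R$. In case (ii), $c=0$. In both cases $c+h\in T-T$, a contradiction.
\end{proof}

\begin{proposition}\label{negative}
If $G$ properly contains $K=\Z_{p^2}\times\Z_{q^2}$, then $G$ does not have the PT property, unless $p=q=[G:K]=2$.
\end{proposition}

\begin{proof}
Take $\Omega=\{0,\dots,p-1\}\times\{0,\dots,q-1\}$, which has the complement $T_3=p\Z_{p^2}\times q\Z_{q^2}$. Form $T_1$ from $T_3$ by adding $(0,1)$ to the points with first coordinate $-p$. Form $T_2$ by adding $(1,0)$ to the points with second coordinate $-q$. Both are complements of $\Omega$. The periods of prime order of $T_1$ are the generators of $\langle(0,q)\rangle$, and those of $T_2$ are the generators of $\langle(p,0)\rangle$. So $T_1$ and $T_2$ have no common period, and $T_1$ is not a translate of $T_2$ or $T_3$.

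We now apply Lemma \ref{stack}. If $p\ne q$, use $T_1,T_2$ and (i). If $p=q$ and $[G:K]\ge3$, use $T_1,T_2,T_3$ and (i). If $p=q$ is odd and $[G:K]=2$, then $T_1-T_1\supset K[p]$, and we use $T_1,T_2$ and (ii).
\end{proof}

\subsection{The group $\Z_{p^2}^2$}

\begin{lemma}\label{uniform}
Let $S\subset\F_p^2$. Suppose that, in each direction, all lines meeting $S$ meet it in the same number of points. Then $S$ is contained in a line or is a union of parallel lines.
\end{lemma}

\begin{proof}
Let $k=|S|\ge2$, and let $\theta$ be an indeterminate. By hypothesis, the number of other points of $S$ lying in a given direction from $s=(s_1,s_2)\in S$ does not depend on $s$. Hence
\[\prod_{s'\in S\setminus\{s\}}\big((s_1+\theta s_2)-(s_1'+\theta s_2')\big)=c_sP(\theta),\]
where $c_s\in\F_p^*$ and $P$ is independent of $s$. Lagrange interpolation over $\F_p(\theta)$ gives
\begin{equation}\label{lag}
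\sum_{s\in S}c_s^{-1}(s_1+\theta s_2)^j=0\qquad(0\le j\le k-2).
\end{equation}

In a given direction, let $S$ meet $r$ lines in $m$ points each, so that $k=mr$. Suppose that $2\le m,r\le p-1$. We claim that $\sum_s c_s^{-1}F(s)=0$ for every monomial $F$ of degree $e\le m+r-2$. If $e<p$, compare coefficients in \eqref{lag} with $j=e$. If $e\ge p$, take $j=p-1+p(e-p+1)$. Then $j\le p(m+r-p)-1\le k-2$, because $(p-m)(p-r)\ge1$. Moreover,
\[(s_1+\theta s_2)^j=(s_1+\theta s_2)^{p-1}(s_1+\theta^ps_2)^{e-p+1},\]
and the coefficients of this polynomial include a non-zero multiple of each monomial of degree $e$. This proves the claim. However, some product of $(r-1)+(m-1)$ affine functions vanishes at all but exactly one point of $S$. This is a contradiction.

So in each direction, $m$ or $r$ belongs to $\{1,p\}$. If $r=1$ or $m=p$ in some direction, we are done. Otherwise each direction has $m=1$ or $r=p$. If $k\le p$, this gives $m=1$ in all directions, which is impossible. If $k>p$, it gives $m=k/p$ in all directions. Then $k-1=(p+1)(k/p-1)$, so $S=\F_p^2$.
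\end{proof}

\begin{proposition}\label{p2p2}
The group $G=\Z_{p^2}^2$ has the PT property.
\end{proposition}

\begin{proof}
Let $T$ be a non-periodic tile with complement $\Omega$. By Lemma \ref{diff}, we may assume that $\Omega-\Omega$ has no element of order $p$. Clearly $|\Omega|>1$. Suppose that $|\Omega|=p$, and take $0\ne g\in\Omega-\Omega$. By (F3), $\chi(\Omega)=0$ implies $\chi(pg)=1$. So $pg$ is a period of $T$ by (F2), a contradiction. Hence $\Omega$ is a set of coset representatives for $pG$, and $|T|=p^2$.

Identify both $G/pG$ and $pG$ with $\F_p^2$, compatibly with multiplication by $p$. For a coset $x$, let $\omega_x$ be the point of $\Omega$ in $-x$, and put $S_x=(T\cap x)+\omega_x\subset pG$. Since $(1-mp)\Omega$ is a substitute for $\Omega$, the sets $S_x+mx$ partition $\F_p^2$ for every $m\in\F_p$.

Let $w$ be a non-zero linear form. Then $\sum_x\zeta_p^{mw(x)}\sum_{s\in S_x}\zeta_p^{w(s)}=0$ for all $m$. By Fourier inversion in $m$, for each line $\ell$ parallel to $\ker w$, the form $w$ takes every value equally often on $\bigsqcup_{x\in\ell}S_x$. Denote this frequency by $m_\ell$, so that $\sum_{x\in\ell}|S_x|=pm_\ell$. For distinct $x,x'\in\ell$, the sets $w(S_x)$ and $w(S_{x'})$ are disjoint, since otherwise $S_x+mx$ would meet $S_{x'}+mx'$ for some $m$. Therefore, for $x\in\ell$, every line parallel to $\ell$ meets $S_x$ in $0$ or $m_\ell$ points. So Lemma \ref{uniform} applies to $S_x$.

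Suppose that some $S_x$ contains a line, and let $\ell$ be the parallel line through $x$. Then $m_\ell=p$, so all non-empty $S_{x'}$ have $x'\in\ell$. All of them are unions of lines parallel to $\ell$, and $T$ is periodic. Hence each $S_x$ is contained in a line.

Now suppose that $m_\ell\ge2$. Each non-empty $S_x$ with $x\in\ell$ then consists of $m_\ell$ points on a line parallel to $\ell$. As the sizes add up to $pm_\ell$, this holds for all $x\in\ell$. Two such lines $\ell$ therefore cannot cross. So at most one direction occurs among the differences within the sets $S_x$.

We can thus choose a subgroup $L\le pG$ of order $p$ with $L\cap(T-T)=\{0\}$. Choose $g\in\Omega-\Omega$ with $\langle pg\rangle=L$. By (S1), $\langle g\rangle\cap(T-T)=\{0\}$. Hence $\langle g\rangle$ is a periodic complement of $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{critical}]
The groups containing $\Z_4^2$ with index two are $\Z_8\times\Z_4$ and $\Z_4^2\times\Z_2$. So the theorem follows from Propositions \ref{negative} and \ref{p2p2} and Theorem \ref{quoted}(1).
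\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $G$ has no critical subgroup, apply Proposition \ref{positive}(2). If it has one, Theorem \ref{critical} decides the PT property. In that case $\Z_r\times G$ fails the PT property for any odd prime $r\nmid|G|$, by Proposition \ref{negative}. So $G$ fails the UPT property, by Proposition \ref{positive}(1).
\end{proof}

\section{Proof of Theorems \ref{sharp} and \ref{elem}}\label{s6}

\subsection{Proof of Theorem \ref{sharp}}
By Theorem \ref{quoted}(2), we may assume that no proper divisor of $N$ is a positive integer combination of $p$ and $q$. Put $n=pq$ and $V=\Z_n^2$, and let $P,Q$ be the Sylow subgroups of $V$. Consider the following subgroups of order $n$:
\[H_0=q\Z_n\times p\Z_n,\qquad H_1=\Z_n\times\{0\},\qquad H_2=\{0\}\times\Z_n.\]

Let $A_0$ be $p\Z_n\times q\Z_n$ with the point $0$ replaced by the generator $(q,p)$ of $H_0$. Then $A_0$ is a complement of $H_0$. If $\chi$ is non-trivial on $H_0$, then $\chi(A_0)$ equals $\chi(q,p)-1$ or $n+\chi(q,p)-1$, and neither is zero. By (F2), the complements of $A_0$ are exactly the cosets of $H_0$. Also $A_0$ is not periodic, since $\widehat V$ is not a union of two proper subgroups.

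Let $A_1=\{(t,t):t\ne0,1\}\cup\{(0,1),(1,0)\}$, a complement of both $H_1$ and $H_2$. For $\alpha,\beta\ne0$, the sum of the character $(u,v)\mapsto\zeta_n^{\alpha u+\beta v}$ over $A_1$ is
\[n\,1_{\alpha+\beta=0}-(1-\zeta_n^\alpha)(1-\zeta_n^\beta),\]
which is non-zero as $n\ge6$. So the indicator of a complement of $A_1$ has the form $f(u)+g(v)$. As it takes only the values $0$ and $1$, one of $f,g$ is constant. Hence the complements of $A_1$ are exactly the cosets of $H_1$ and of $H_2$.

The subgroup $H_0+Q=H_1+Q$ has order $nq$, and $H_0+P=H_2+P$ has order $np$. Let $F$ be the multiset made of $y$ copies of the first and $x$ copies of the second. It can be divided into $N$ cosets of $H_0$, called rows. It can also be divided into $N$ cosets of $H_1$ or $H_2$, called columns. Number the rows and the columns by $\Z_N$, and attach to each point of $F$ its row number and its column number. This gives a subset $\Omega$ of $K=V\times\Z_N\times\Z_N$ with the two complements
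\[T_1=A_0\times\{0\}\times\Z_N,\qquad T_2=A_1\times\Z_N\times\{0\}.\]
They have no common period.

Let $B$ be any common complement of $T_1$ and $T_2$. We show that $B$ is not periodic. After projection to $V$, the rows of $B$ are cosets of $H_0$, and its columns are $N_1$ cosets of $H_1$ and $N_2$ cosets of $H_2$, where $N_1+N_2=N$. Now project further to $Q$. The whole of $B$ and the columns of type $H_2$ become invariant under $H_0\cap Q=H_2\cap Q$. So the union of the columns of type $H_1$ becomes invariant under both $H_0\cap Q$ and $H_1\cap Q$, hence under $Q$. This gives $q\mid N_1$, and in the same way $p\mid N_2$. As $N$ is prime to $pq$, both $N_1$ and $N_2$ are positive.

A period of $B$ of order $p$ or $q$ would preserve each column, so it would lie in $H_1\cap H_2=\{0\}$. A period of prime order $r\mid N$ has non-zero last coordinate, since it cannot lie in $T_2-T_2$. It would permute the columns in orbits of length $r$, preserving their types. Then $N/r=N_1/r+N_2/r$ would be a positive combination of $p$ and $q$, contrary to our assumption. So $B$ is not periodic.

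Finally, $T=(T_1\times\{0\})\cup(T_2\times(\Z_s\setminus\{0\}))$ is a complement of $\Omega$ in $K\times\Z_s$. A period of $T$ of prime order would lie in $K$ or in $\Z_s$. The first is impossible since $T_1,T_2$ have no common period, and the second since $T_1\ne T_2$. A periodic complement of $T$ would have size prime to $s$. By (S2) it would project to a periodic common complement of $T_1$ and $T_2$. Hence $K\times\Z_s$ does not have the PT property.

The choice $(p,q,N,s)=(2,3,5,7)$ gives $\Z_{210}\times\Z_{30}$. If $G$ has non-cyclic Sylow subgroups at five primes $p<q<r<r'<s$, then $N=rr'$ exceeds $pq$ and so is a positive combination of $p$ and $q$. Now apply Theorem \ref{quoted}(2).\qed

\subsection{Proof of Theorem \ref{elem}}
Write $k=2h-1$, and note that $3\le k\le p$. Let $V$ be the $\F_p$-span of the $3h+2$ monomials
\[x^i\ \ (1\le i\le2h),\qquad yx^i\ \ (0\le i\le h),\qquad y^2.\]
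Constant terms of polynomials will be discarded. Let $G_0$ be the dual space of $V$, and let $\Omega\subset G_0$ consist of the evaluations at the $p^2$ points of $\F_p^2$. If $f,g\in V$ and $(f,g)$ permutes $\F_p^2$, then their common kernel $T(f,g)\le G_0$ is a complement of $\Omega$. We use the following pairs, where $a$ and $t$ range over $\F_p$.
\begin{enumerate}[(a)]
\item $(x,\,y+tx^i)$ for $1\le i\le2h$.
\item $(x,\,yu(x))$, where for each $a$, each $\gamma\in\F_p^*$ and each $2\le j\le h$ we choose one monic $u$ of degree $j$ with no root in $\F_p$ and with $u(a)=-\gamma$.
\item $(Y,\,x+tY^2)$ with $Y=y+w(x)$. Here $\pm w$ is $0$, $(x-a)^h$, $(x-a)^{h-1}$ or the sum of the last two.
\item $((x-a)^k,\,y)$.
\end{enumerate}
The pairs in (d) are permutations because $k\nmid p-1$. The polynomials in (b) exist: take the norm of $x-a+\xi$, where $\xi\in\F_{p^j}\setminus\F_p$ has norm $-\gamma$. Such a $\xi$ exists since $(p^j-1)/(p-1)>p$. Altogether there are at most $p^3/2+8p^2+2p\le p^4+p^3$ pairs.

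We claim that no plane $W\le G_0$ is complementary to all these subgroups $T(f,g)$. Such a plane would be complementary to $T(x,y)$. So it would have a basis $\partial_1,\partial_2$ with $\partial_1x=\partial_2y=1$ and $\partial_1y=\partial_2x=0$. For every listed pair we would have
\[\partial_1f\,\partial_2g-\partial_2f\,\partial_1g\ne0.\]
From (a) we get $\partial_2(x^i)=0$ for all $i$.

Put $\varphi(u)=\partial_2(yu)$ for $\deg u\le h$, and let $a=\varphi(x)$. Then $\varphi(1)=1$ and $\varphi(x-a)=0$. Suppose that $j\geq2$ is minimal with $\gamma=\varphi((x-a)^j)\ne0$. The corresponding polynomial in (b) would satisfy $\varphi(u)=u(a)+\gamma=0$, which is excluded. Hence $\varphi(u)=u(a)$ for all $u$.

For this $a$, the pairs in (c) give $\partial_1(Y^2)=(\partial_1w)\,\partial_2(Y^2)$. Since $w(a)=0$, this reads
\[\partial_1(y^2)+2\partial_1(yw)+\partial_1(w^2)=(\partial_1w)\,\partial_2(y^2).\]
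Comparing $0$, $w$ and $-w$, we obtain $\partial_1(w^2)=0$. Applying this to $(x-a)^h$, $(x-a)^{h-1}$ and their sum gives $\partial_1((x-a)^k)=0$. This contradicts (d) and proves the claim.

Now let $G=G_0\times\F_p^5$. We attach a complement $T_z$ of $\Omega$ to each $z\in\F_p^5$. Put $T_0=T(x,y)$. On each line through $0$, choose one non-zero point $z$ and put $T_z=T(x^k,y+x^2)$. For these $z$ we have $T_z-T_0=G_0$. There remain $(p-2)(p^5-1)/(p-1)\ge p^4+p^3$ points, and on them we place all the subgroups from (a)--(d), repeating as needed.

The set $T=\bigcup_zT_z\times\{z\}$ is a complement of $\Omega$ in $G$. A subgroup complementary to $T$ would be a plane meeting $T-T$ only in $0$. It would therefore lie in $G_0$ and be complementary to every $T_z$, contrary to the claim. By Theorem \ref{quoted}(3), $G$ does not have the PT property. Its rank is $3h+7=(3k+17)/2$, and larger ranks follow from Theorem \ref{quoted}(2).\qed

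\section{Discussion and questions}\label{s7}

We have not classified all finite abelian groups with the PT property. By Theorems \ref{main} and \ref{critical}, the undecided groups have $\delta(G)\ge3$ and no critical subgroup. By Theorems \ref{sharp} and \ref{elem}, they have at most four non-cyclic Sylow subgroups, and for odd $p$ their Sylow $p$-subgroups have rank $O(\log p)$. Our two counterexamples suggest where to look next.

\begin{question}
Let $p<q<r$ be primes. Does $\Z_{pqr}^2$ have the PT property? Does it have the UPT property when $r$ is not a positive combination of $p$ and $q$?
\end{question}

A positive answer to the second part, together with Theorem \ref{sharp}, would show that the full classification depends on additive relations among the primes. No such dependence occurs in Sands' list.

\begin{question}
Does $\Z_p^4$ have the PT property for every prime $p$? Is the least $n$ for which $\Z_p^n$ fails the PT property bounded independently of $p$?
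\end{question}

\end{document}
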